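\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\G}{\mathbf G}
\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\title{Commensurability of graph products with unequal indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that corresponding vertex groups of two graph products share a subgroup,
of indices $n_v$ and $n_v^*$. For every finite graph we determine exactly which
indices force the graph products to be commensurable, and exactly which indices
of a common subgroup can then be guaranteed. As an application we classify graph
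products of pairwise incommensurable one-ended hyperbolic groups up to
commensurability.
\end{abstract}

Replacing the factors of a direct product by commensurable groups does not change
its commensurability class. Doing the same in a free product often does. Graph
products lie between these two constructions, and we ask how much freedom they allow.

Let $\Gamma$ be a finite graph with vertex set $V$. We say that two families of
groups $(G_v)_{v\in V}$ and $(G_v^*)_{v\in V}$ \emph{have indices} $(n,n^*)$ if for
every $v$ some group $H_v$ embeds in $G_v$ with finite index $n_v$ and in $G_v^*$
with finite index $n_v^*$. Januszkiewicz and \'Swi\c atkowski \cite[Theorem 1]{JS}
treated the case $n=n^*$ of \emph{strongly commensurable} vertex groups. They proved
that the graph products $\G=\Pi_\Gamma G_v$ and $\G^*=\Pi_\Gamma G_v^*$ then share a
subgroup of index $\prod_v n_v$, and they discussed through examples whether the
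hypothesis is needed. Huang, Wu and Ye \cite{HWY} recently gave an elementary proof
of commensurability with the same hypothesis and the same bound on the index.
Escalier and Horbez \cite[Theorem 1.6]{EH} proved a converse for countably infinite
vertex groups and graphs with no transvection and no partial conjugation.

For general graphs the hypothesis $n=n^*$ can be weakened considerably, and we find
its exact replacement. A \emph{weight} is a function $r:V\to\Q_{>0}$; we write
$r(A)=\prod_{v\in A}r_v$. For $C\subset V$ put
\[
N(C)=\{v\in V:\ C\text{ is a connected component of }\Gamma\setminus\st(v)\}.
\]
Call $r$ \emph{balanced} if $r(N(C))=1$ for every $C$.

\begin{main}\label{A}
Let $\Gamma$ be a finite graph and let $n,n^*$ be positive integer weights.
\begin{enumerate}
\item[(1)] If $n/n^*$ is balanced, then for any two families with indices $(n,n^*)$
the graph products are commensurable. Some subgroup of index $n(V)$ in $\G$ is
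isomorphic to a subgroup of index $n^*(V)$ in $\G^*$.
\item[(2)] If $n/n^*$ is not balanced, then there are two families of torsion-free
hyperbolic groups with indices $(n,n^*)$ whose graph products are not commensurable.
\end{enumerate}
\end{main}

The index can be made optimal as well. An \emph{$n$-system} is a transitive
$\Pi_\Gamma\Z_{n_v}$-set $X$ with maps $c_v:X\to\Z_{n_v}$ such that $c_v$ is
equivariant under the group at $v$ and invariant under the groups at the neighbours
of $v$. One example is $X=\prod_v\Z_{n_v}$.

\begin{main}\label{B}
For $\Gamma,n,n^*$ as above and positive integers $d,d^*$, the following are equivalent.
\begin{enumerate}
\item[(a)] For any two families with indices $(n,n^*)$, some subgroup of index $d$ in
$\G$ is isomorphic to a subgroup of index $d^*$ in $\G^*$.
\item[(b)] The weight $n/n^*$ is balanced, $d/d^*=n(V)/n^*(V)$, and there is an
$n$-system with $d$ elements.
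\end{enumerate}
\end{main}

This improves the index in \cite{JS} even when $n=n^*$. For a perfect graph, the least
$d$ is the least common multiple of the numbers $n(K)$, where $K$ runs over the
cliques (Proposition \ref{perfect}).

Finally, the counterexamples in Theorem \ref{A} are not exceptional. By
\cite[Theorem A]{La}, isomorphic finite index subgroups of a non-elementary
hyperbolic group have the same index. So if two such groups $A,A^*$ share a finite
index subgroup $H$, the number $\rho(A,A^*)=[A:H]/[A^*:H]$ depends only on $A$ and $A^*$.

\begin{main}\label{Cl}
Let $\G=\Pi_\Gamma G_v$ and $\G^*=\Pi_{\Gamma^*}G_w^*$ be graph products of one-ended
hyperbolic groups along arbitrary finite graphs. Assume that within each family the
groups are pairwise incommensurable. Then $\G$ and $\G^*$ are commensurable iff there
is an isomorphism $\sigma:\Gamma\to\Gamma^*$ such that each $G_v$ is commensurable
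with $G^*_{\sigma v}$ and the weight $v\mapsto\rho(G_v,G^*_{\sigma v})$ is balanced.
\end{main}

To construct common subgroups we first treat families which differ only on a clique
(Section 2). We reduce the general case to this one by adding to $\Gamma$ vertices
which initially carry the trivial group (Section 3). The obstruction comes from
counting orbits in the complex of conjugates of vertex groups (Section 4). The three
theorems are deduced in Section 5. Section 6 gives examples and says what is left open.

\section{Graph products and balanced weights}

\paragraph{Graphs}
Graphs are finite and simple, and we identify a set of vertices with the full subgraph
it spans. Cliques may be empty, but connected sets are nonempty. We write $\lk(v)$ for
the set of neighbours of $v$, and $\st(v)=\lk(v)\cup\{v\}$. For $A\subset V$ put
\[
A^\perp=\bigcap_{v\in A}\lk(v),\qquad \bar A=\bigcup_{v\in A}\st(v),\qquad
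\partial A=\bar A\setminus A,
\]
with $\emptyset^\perp=V$. For a clique $K$ put
$\st(K)=K\cup K^\perp=\bigcap_{v\in K}\st(v)$. Let $\C(v)$ be the set of components of
$V\setminus\st(v)$, so that $v\in N(C)$ iff $C\in\C(v)$. For connected $C$ the
definitions give
\begin{equation}\label{N}
N(C)=(\partial C)^\perp\setminus C .
\end{equation}

\begin{lemma}\label{dich}
Let $b,u$ be distinct nonadjacent vertices. Suppose $b\in D\in\C(u)$ and
$u\notin C\in\C(b)$. Then $C\subset D$ or $C\in\C(u)$.
\end{lemma}

\begin{proof}
Since $\partial C\subset\lk(b)$, we have $u\notin\bar C$, so $C$ misses $\st(u)$. If
$\partial C\subset\lk(u)$, then $C\in\C(u)$ by \eqref{N}. Otherwise a vertex of
$\partial C$ outside $\st(u)$ joins $C$ to $b$.
\end{proof}

\paragraph{Balanced weights}
We need two properties of the condition in Theorem \ref{A}.

\begin{lemma}\label{bal}
\textup{(1)} A weight $r$ is balanced iff $r(\bar U)=r(V)$ for all connected $U\subset V$.

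\textup{(2)} If $r$ is balanced and $N(C)\ne\emptyset$, then
$r((\partial C)^\perp\cap C)=1$.
\end{lemma}

\begin{proof}
(1) A vertex $v$ lies outside $\bar U$ iff $U$ is contained in a member of $\C(v)$,
which is then unique. Thus $V\setminus\bar U$ is the disjoint union of the sets $N(C)$
over connected $C\supset U$. This gives one implication at once, and the other by
downward induction on $|U|$.

(2) Put $T=\partial C$, and let $C=C_1,\dots,C_k$ be those components of $V\setminus T$
whose boundary is all of $T$. They cover $T^\perp$, and $k\ge2$ because
$N(C)\neq\emptyset$. By \eqref{N},
$r(T^\perp)=r(T^\perp\cap C_i)\,r(N(C_i))=r(T^\perp\cap C_i)$ for each $i$. Multiplying
over $i$ gives $r(T^\perp)^k=r(T^\perp)$, so all these numbers equal $1$.
\end{proof}

\paragraph{Graph products}
The group $\G=\Pi_\Gamma G_v$ is obtained from the free product of the $G_v$ by making
groups at adjacent vertices commute. Trivial vertex groups are allowed. Let $G_A$ be
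the subgroup generated by the $G_v$ with $v\in A$. We use the following standard
consequences of the normal form theorem \cite{Gr}.
\begin{enumerate}
\item[(G1)] $G_A$ is the graph product along $A$, and killing the other vertex groups
retracts $\G$ onto it. Moreover $G_A\cap G_B=G_{A\cap B}$.
\item[(G2)] If $1\neq h\in G_v$ and $ghg^{-1}\in G_w$, then $w=v$ and
$g\in G_{\st(v)}=G_v\times G_{\lk(v)}$.
\item[(G3)] An element of finite order is conjugate into $G_K$ for some clique $K$.
\end{enumerate}

\section{Coloured sets}

\paragraph{The category of coloured sets}
Fix groups $G_v$ and subgroups $H_v<G_v$ of finite index $n_v$. A \emph{coloured set}
for the family $(G_v,H_v)$ is a $\G$-set $X$ with maps $c_v:X\to G_v/H_v$ such that
$c_v$ is $G_v$-equivariant and $G_{\lk(v)}$-invariant. Morphisms are equivariant maps
which preserve all the $c_v$. A similar device is used for orbit equivalence by Horbez
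and Huang \cite[Proposition 4.2]{HH}, following Gaboriau.

\begin{lemma}\label{system}
If there is an $n$-system with $d$ elements, then there is a transitive coloured set
with $d$ elements.
\end{lemma}

\begin{proof}
Let $X$ be the system, and identify the set $\Z_{n_v}$ with $G_v/H_v$. The map $c_v$ is
bijective on each $\Z_{n_v}$-orbit. Let $g\in G_v$ send $x$ to the point $y$ of its
$\Z_{n_v}$-orbit with $c_v(y)=gc_v(x)$. For adjacent $v,w$, the map $(c_v,c_w)$ is
bijective on each orbit of $\Z_{n_v}\times\Z_{n_w}$, and $G_v$ and $G_w$ act there on
the first and second coordinate respectively. So we get a coloured set. It is
transitive, since $G_v$ and $\Z_{n_v}$ have the same orbits.
\end{proof}

Call two families $(G_v,H_v)$ and $(G_v^*,H_v)$, with indices $n$ and $n^*$,
\emph{equivalent} if there is an equivalence between their categories of coloured sets
which multiplies cardinalities by $n^*(V)/n(V)$. This is an equivalence relation.

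\begin{lemma}\label{stab}
An equivalence between two categories of coloured sets takes a transitive set to a
transitive set with isomorphic point stabilizers.
\end{lemma}

\begin{proof}
Coproducts are disjoint unions. So an object is transitive iff it is neither initial
nor a coproduct of two noninitial objects. Colourings pull back along equivariant
maps, so each transitive object $X=\G/L$ receives a morphism $\pi$ from a free
transitive object $\widetilde X=\G$. It follows that a transitive object is free iff
every morphism to it from a transitive object is an isomorphism. Finally, the
automorphisms $f$ of $\widetilde X$ with $\pi f=\pi$ are the right multiplications by
elements of $L$. Thus $L$ can be recovered from the category.
\end{proof}

\paragraph{Changing the groups on a clique}
In \cite{HWY} the vertex groups are changed one at a time. To move an index from one
vertex to others, we have to change several at once.

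\begin{proposition}\label{clique}
Suppose that $(G_v,H_v)=(G_v^*,H_v)$ for all $v$ outside a clique $S$, and that $n/n^*$
is balanced. Then the two families are equivalent.
\end{proposition}

\begin{proof}
For $A\subset S$ put $\Xi_A=\prod_{v\in A}G_v/H_v$ and $H_A=\prod_{v\in A}H_v$. Choose
coset representatives $t_v:G_v/H_v\to G_v$ with $t_v(H_v)=1$.

Let $X$ be a coloured set. The map $(c_v)_{v\in S}:X\to\Xi_S$ is $G_S$-equivariant. Its
fibre $B$ over the base point is an $H_S$-set, and
$(\xi,b)\mapsto(\prod_v t_v(\xi_v))b$ identifies $\Xi_S\times B$ with $X$. In these
coordinates $c_v(\xi,b)=\xi_v$ for $v\in S$. An element $g\in G_v$ replaces $\xi_v$ by
$g\xi_v$ and acts on $b$ by $t_v(g\xi_v)^{-1}g\,t_v(\xi_v)\in H_v$.

Below, $H_A$ always acts on the factor $B$ alone. A permutation of $X$ commutes with
$G_A$ and preserves $c_v$ for all $v\in A$ iff it is the product of the identity of
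$\Xi_A$ and a permutation of $\Xi_{S\setminus A}\times B$ commuting with $H_A$. A
function on $X$ is $G_A$-invariant iff it comes from an $H_A$-invariant function on
$\Xi_{S\setminus A}\times B$. We apply this with $A=S\cap\lk(w)$ for each $w\notin S$.

For a clique $K$ disjoint from $S$ put $Y_K=\Xi_{S\setminus K^\perp}$, and abbreviate
$Y_{\{w\}}$ to $Y_w$. We have shown that a coloured set amounts to an $H_S$-set $B$
together with, for each $w\notin S$, an action of $G_w$ on $Y_w\times B$ and an
equivariant map $c_w:Y_w\times B\to G_w/H_w$, subject to two conditions.
\begin{enumerate}
\item[(i)] For $v\in S\cap\lk(w)$, the action of $H_v$ commutes with that of $G_w$ and
preserves $c_w$.
\item[(ii)] For adjacent $w,w'\notin S$, extend the actions and colourings at $w$ and
$w'$ to $Y_{\{w,w'\}}\times B$, each ignoring the extra coordinates. Then the actions
commute, $G_w$ preserves $c_{w'}$, and $G_{w'}$ preserves $c_w$.
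\end{enumerate}
Morphisms correspond to $H_S$-maps $f:B\to B'$ such that each
$\mathrm{id}_{Y_w}\times f$ is $G_w$-equivariant and preserves $c_w$.

In this description the groups $G_v$ with $v\in S$ enter only through $H_v$ and the sets
$Y_K$. Now $v\in S$ lies outside $K^\perp$ iff $K\not\subset\st(v)$, and in that case
exactly one member of $\C(v)$ meets the clique $K$. Hence
\[
Y_K=\prod_{C:\ C\cap K\ne\emptyset}\Xi_{N(C)\cap S}.
\]
Since $n/n^*$ is balanced and equals $1$ outside $S$, we may choose a bijection
$\Xi_{N(C)\cap S}\to\Xi^*_{N(C)\cap S}$ for every $C$. These give bijections
$Y_K\to Y_K^*$ which respect the splitting of $Y_{\{w,w'\}}$ into $Y_w$ and the extra
coordinates. They therefore identify the descriptions of the two categories. The
cardinalities of corresponding objects are $n(S)|B|$ and $n^*(S)|B|$, as required.
\end{proof}

\section{Enlarging the graph}

Adding a vertex with trivial group, joined to any set of old vertices, changes neither
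$\G$ nor the category of coloured sets. We extend weights by $1$ to added vertices.

\paragraph{Making the sets $N(C)$ complete}
Two nonadjacent vertices in one set $N(C)$ form what is called a separating intersection
of links \cite{GPR}. We first remove these without losing balance.

\begin{lemma}\label{sil}
Let $r$ be a balanced weight on $\Gamma$. Then $\Gamma$ is a full subgraph of a graph
$\Theta$ in which $r$ is balanced and every set $N(C)\cap V$ is a clique.
\end{lemma}

\begin{proof}
Among the graphs which contain $\Gamma$ as a full subgraph and in which $r$ is balanced,
choose $\Theta$ minimizing $\sum_{v\in V}|\C(v)|$. Suppose that $b,b'\in N(C)\cap V$ are
distinct and nonadjacent. Form $\Theta'$ by adding a vertex $z$ with link
$\st(b)\cup C$. All notation below refers to $\Theta$.

For $u\in\st(b)\cup C$ the set $\C(u)$ does not change. The other vertices of $\Theta$
are partitioned into the sets $N(D)\setminus C$ with $b\in D$. Let $u$ lie in such a set.
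Then $\st(b)\setminus\st(u)\subset D$, and Lemma \ref{dich} shows how $\C(u)$ changes:
\begin{itemize}
\item if $C\subset D$, then $D$ is replaced by $D\cup\{z\}$;
\item if $C\not\subset D$, then the two members $C$ and $D$ are replaced by
$C\cup D\cup\{z\}$.
\end{itemize}
The second case occurs for $u=b'$, so the sum decreases. To reach a contradiction we show
that $r$ is balanced in $\Theta'$. The change in $\C(u)$ depends only on $D$, and $r_z=1$.
So it suffices to prove that $r(N(D)\setminus C)=1$ whenever $b\in D$.

This is clear unless there exist both $u\in N(D)\setminus C$ and $u'\in N(D)\cap C$. In
that case $u'\notin D$, so $C\not\subset D$. Hence $C\in\C(u)$ and $C\cap D=\emptyset$. We
have
\[
\partial D\subset\lk(u)\cap\lk(u')\subset\partial C\subset\lk(u)\cap\lk(b)\subset\partial D .
\]
With $T=\partial C=\partial D$, formula \eqref{N} gives $N(D)\cap C=T^\perp\cap C$. This
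set has weight $1$ by Lemma \ref{bal}(2). So does $N(D)$, and the claim follows.
\end{proof}

\paragraph{One vertex for each component}
Let $\Theta$ be as in Lemma \ref{sil}. For the rest of this section $\C(v)$ and $N(C)$
refer to $\Theta$. Put $\C=\bigcup_{v\in V}\C(v)$. For $C\in\C$ the set
$M(C)=N(C)\cap V$ is a nonempty clique. Say that $C,D\in\C$ \emph{face} each other if
$M(C)\subset D$ and $M(D)\subset C$.

Form $\widehat\Theta$ by adding a vertex $z_C$ for each $C\in\C$. Join $z_C$ to the
vertices of $\Theta$ outside $C$, and to every other $z_D$ such that $D$ does not face
$C$. This is modelled on the graph of partial conjugations of Charney, Ruane, Stambaugh
and Vijayan \cite{CRSV}. The complement of the star of $z_C$ is
\[
\widehat C=C\cup\{z_D: D\text{ faces }C\}.
\]

\begin{lemma}\label{hat}
Let $v\in V$. In $\widehat\Theta$, the set $\{v\}\cup\{z_C:C\in\C(v)\}$ is a clique, and
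the components of the complement of the star of $v$ are the sets $\widehat C$ with
$C\in\C(v)$.
\end{lemma}

\begin{proof}
For $C,C'\in\C(v)$ we have $v\in M(C)$ and $v\notin C'$. This proves the first statement.

The complement of the star of $v$ consists of the sets $C\in\C(v)$ and the vertices $z_D$
with $v\in D$. If $D$ faces some $C\in\C(v)$, then $v\in M(C)\subset D$. Conversely, let
$v\in D$. The clique $M(D)$ misses $\st(v)$, so it lies in a unique $C\in\C(v)$. Pick
$w\in M(D)$. Since $w\in C$, the clique $M(C)$ misses $\st(w)$. It contains $v$, so it
lies in $D$. Thus $D$ faces $C$ and no other member of $\C(v)$. Hence the sets
$\widehat C$ partition the complement of the star. They are connected, because $z_D$ is
joined to $w\in C$.

Keep $D,C,w$ as above and let $C'\in\C(v)$ be different from $C$. Since $M(C')$ is a
clique containing $v$, we have $C'\notin\C(w)$. By Lemma \ref{dich}, $C'\subset D$, so
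$z_D$ has no neighbour in $C'$. If $D'$ faces $C'$, then $M(D')\subset C'\subset D$, and
symmetrically $M(D)\subset D'$. So $z_D$ is not joined to $z_{D'}$. Thus no edge joins
$\widehat C$ to $\widehat{C'}$.
\end{proof}

\begin{theorem}\label{equiv}
If $n/n^*$ is balanced, then the families $(G_v,H_v)$ and $(G_v^*,H_v)$ are equivalent.
\end{theorem}

\begin{proof}
Construct $\Theta$ and $\widehat\Theta$ for $r=n/n^*$, and extend both families to
$\widehat\Theta$ by trivial groups. During the proof each $z_C$ will carry a finite cyclic
group, with $H_{z_C}=1$.

For $v\in V$ consider the following move. Replace $G_v$ by $H_v$, and for every
$C\in\C(v)$ multiply the order of the group at $z_C$ by $n_v$. The ratio of old to new
indices is $n_v$ at $v$, is $1/n_v$ at these $z_C$, and is $1$ elsewhere. By Lemma
\ref{hat} it is supported on a clique. It is also balanced in $\widehat\Theta$: the only
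components arising from vertices of this clique are the sets $\widehat C$ with
$C\in\C(v)$, and $\widehat C$ arises from $v$ and $z_C$ alone. By Proposition
\ref{clique} the move gives an equivalent family.

Make the move once for every $v\in V$. The resulting family has $H_v$ at each $v\in V$, a
cyclic group of order $n(M(C))$ at each $z_C$, and trivial groups elsewhere. Since $r$ is
balanced in $\Theta$, we have $n(M(C))=n^*(M(C))$. So the same family results from
$(G_v^*,H_v)$.
\end{proof}

\section{The complex $E_\G$}

In this section all vertex groups are infinite.

\paragraph{Description of $E_\G$}
The vertices of $E_\G$ are the subgroups $gG_vg^{-1}$, and we call $v$ the \emph{type} of
such a vertex. By (G2) the type is well defined and distinct vertices intersect trivially.
The simplices are the sets $gK=\{gG_vg^{-1}:v\in K\}$, where $K$ is a nonempty clique. The
$1$-skeleton is the extension graph, introduced for right-angled Artin groups by Kim and
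Koberda \cite{KK} and used for graph products in \cite{EH}. By (G1) and (G2), the
simplices of type $K$ form the $\G$-set $\G/G_{\st(K)}$.

\begin{lemma}\label{simplex}
\textup{(1)} If a conjugate of $G_w$ meets $G_A$ nontrivially, then $w\in A$ and the
conjugate equals $gG_wg^{-1}$ for some $g\in G_A$.

\textup{(2)} Distinct vertices $x_1,\dots,x_k$ span a simplex iff they have finite index
subgroups which pairwise commute.
\end{lemma}

\begin{proof}
(1) Let $1\ne h\in G_A\cap aG_wa^{-1}$, and let $g$ be the image of $a$ under the
retraction onto $G_A$. Applying the retraction shows that $w\in A$ and
$h\in gG_wg^{-1}$. So the two conjugates coincide.

(2) One direction is clear. For the other, by induction we may assume that
$x_1,\dots,x_{k-1}$ are the groups $G_v$ with $v$ in a clique $K$. By (G1) and (G2), $x_k$
meets $G_{\st(K)}$ nontrivially. By (1), $x_k=gG_wg^{-1}$ with $w\in\st(K)$ and
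$g\in G_{\st(K)}$. The given vertices then form the simplex $g(K\cup\{w\})$.
\end{proof}

\begin{lemma}\label{homology}
Let $F$ be the flag complex of $\Gamma\neq\emptyset$. Then
$\widetilde H_i(E_\G;\Q)\cong\Q\G\otimes\widetilde H_i(F;\Q)$ as $\Q\G$-modules.
\end{lemma}

\begin{proof}
Let $\Delta$ be the poset of cosets $gG_K$, where $K$ is a clique. Its realization is the
right-angled building of $\G$, which is contractible \cite{Da}. Let $\Sigma$ be the
subposet where $K\neq\emptyset$. Then $\Delta$ is obtained from $\Sigma$ by attaching, for
each $g\in\G$, a cone over a subdivided copy of $F$. So
$\widetilde H_i(\Sigma;\Q)\cong H_{i+1}(\Delta,\Sigma;\Q)\cong
\Q\G\otimes\widetilde H_i(F;\Q)$.

The rule $gG_K\mapsto gK$ is an equivariant order preserving map from $\Sigma$ to the
poset of simplices of $E_\G$. The preimage of the set of simplices containing the simplex
$K$ consists of the cosets $gG_{K'}$ with $K'\supset K$ and
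$g\in G_K\times G_{K^\perp}$. This poset is the building of $G_{K^\perp}$, so it is
contractible. By Quillen's fibre lemma \cite[Proposition 1.6]{Qu}, the map is a homotopy
equivalence.
\end{proof}

\paragraph{Commensurations preserving types}
A \emph{commensuration} from $\G$ to $\G^*$ is an isomorphism $\phi:L\to L^*$ between
finite index subgroups. Its \emph{ratio} $\rho(\phi)=[\G:L]/[\G^*:L^*]$ is unchanged by
restriction to a finite index subgroup. We say that $\phi$ \emph{matches} $P<\G$ with
$P^*<\G^*$ if it restricts to a commensuration from $P$ to $P^*$.

Let $\G,\G^*$ be graph products along the same graph. We say that $\phi$ \emph{has weight}
$r$ if, for every $v$, it matches the conjugates of $G_v$ bijectively with the conjugates
of $G_v^*$, and all these restrictions have ratio $r_v$.

\begin{theorem}\label{nec}
If a commensuration $\phi$ between graph products of infinite groups has weight $r$, then
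$\rho(\phi)=r(V)$ and $r$ is balanced.
\end{theorem}

\begin{proof}
We argue by induction on $|V|$, the empty graph being trivial. Put $\rho=\rho(\phi)$. By
Lemma \ref{simplex}(2), matching gives a type preserving, $\phi$-equivariant isomorphism
$E_\G\to E_{\G^*}$.

\emph{Step 1. If $A\subsetneq V$ and there is a $\phi$-equivariant bijection
$\G/G_A\to\G^*/G_A^*$, then $\rho=r(A)$.}
Let $P_1,\dots,P_m$ be the stabilizers in $\G$ of representatives of the $L$-orbits, and
let $P_j^*$ be the stabilizers in $\G^*$ of their images. These groups are graph products
along $A$, and $\phi(L\cap P_j)=L^*\cap P_j^*$. By Lemma \ref{simplex}(1) this restriction
has weight $r|_A$, so by induction it has ratio $r(A)$. Therefore
\[
[\G:L]=\sum_j[P_j:L\cap P_j]=r(A)\sum_j[P_j^*:L^*\cap P_j^*]=r(A)\,[\G^*:L^*].
\]

\emph{Step 2. If $\st(v)=V$ for some $v$, then $\rho=r(V)$.}
Put $A=V\setminus\{v\}$, so that $\G=G_v\times G_A$. Choose a finite index subgroup
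$M<L\cap G_v$ with $M^*=\phi(M)<G_v^*$. Replace $L$ by
$L\cap(M\times G_A)\cap\phi^{-1}(M^*\times G_A^*)$, which still contains $M$. Then
$L=M\times J$ and $L^*=M^*\times J^*$, with $J<G_A$ and $J^*<G_A^*$ of finite index.
Dividing by $M$ and $M^*$ gives an isomorphism $J\to J^*$. It agrees with $\phi$ on a
finite index subgroup of each conjugate of $G_w$, $w\in A$, so it has weight $r|_A$. By
induction $\rho=r_v\,r(A)$.

\emph{Step 3. If $\st(v)\ne V$ for all $v$, then $\rho=r(V)$.}
Step 1, applied to the simplices of type $K$, gives $\rho=r(\st(K))$ for every nonempty
clique $K$. We have $v\in\st(K)$ iff $K\subset\st(v)$, and the flag complex of $\st(v)$ is
a cone. Hence
\[
\rho^{\chi(F)}=\prod_{K\neq\emptyset}r(\st(K))^{(-1)^{|K|-1}}=\prod_{v\in V}r_v=r(V).
\]
If $\chi(F)=1$, we are done. Otherwise $\beta=\dim\widetilde H_i(F;\Q)>0$ for some $i$. By
Lemma \ref{homology}, the $L$-coinvariants of $\widetilde H_i(E_\G;\Q)$ have dimension
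$\beta[\G:L]$. They are isomorphic to the $L^*$-coinvariants of
$\widetilde H_i(E_{\G^*};\Q)$, which have dimension $\beta[\G^*:L^*]$. So $\rho=1$, and
then $r(V)=1$ too.

\emph{Step 4. The weight $r$ is balanced.}
Let $U\subset V$ be connected, and consider the subcomplex of $E_\G$ spanned by the
vertices with types in $U$. One of its components contains all the vertices $G_u$,
$u\in U$, and every component is a translate of this one. Its stabilizer contains each
$G_{\st(u)}$, hence contains $G_{\bar U}$. It is no larger, because the map
$gG_ug^{-1}\mapsto gG_{\bar U}$ is well defined and constant on edges. So the components
form the $\G$-set $\G/G_{\bar U}$. If $\bar U\ne V$, Step 1 now gives
$r(\bar U)=\rho=r(V)$. Lemma \ref{bal}(1) finishes the proof.
\end{proof}

\section{Hyperbolic vertex groups and the proofs of Theorems 1--3}

\paragraph{Recognizing vertex groups}
We use the description of centralizers due to Barkauskas \cite{Ba}. Every element of a
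graph product is conjugate to a cyclically reduced element $g$. Let $S$ be the support of
$g$, let $S_1,\dots,S_k$ be the indecomposable join factors of $S$, and write
$g=g_1\cdots g_k$ with $g_i\in G_{S_i}$. Then the centralizer of $g$ is
$Z_1\times\dots\times Z_k\times G_{S^\perp}$. Here $Z_i$ is the centralizer of $g_i$ in its
vertex group if $|S_i|=1$, and is infinite cyclic otherwise.

Raising $g$ to a power removes the $g_i$ of finite order. In a hyperbolic group, elements
of infinite order have virtually cyclic centralizers, and nonabelian free subgroups have
finite centralizers. So in a graph product of hyperbolic groups, every element has a
positive power whose centralizer is conjugate to a product $Z\times G_R$ with $Z$
virtually abelian.

\begin{proposition}\label{recog}
A commensuration $\phi:L\to L^*$ between two graph products of one-ended hyperbolic groups
matches every conjugate of a vertex group with a conjugate of a vertex group.
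\end{proposition}

\begin{proof}
We may compose $\phi$ with inner automorphisms on either side, so it suffices to treat
$G_v$. Take $g\in L\cap G_v$ of infinite order. After passing to a power and conjugating,
the centralizers of $g$ and $\phi(g)$ are $Z\times G_R$ and $Z^*\times G^*_{R^*}$, where
$R=\lk(v)$ and $Z,Z^*$ are virtually abelian. These centralizers are matched by $\phi$.
Choose a finite index subgroup $M$ of $L\cap(Z\times G_R)$ such that $M$ and $\phi(M)$
have abelian projections to $Z$ and $Z^*$ respectively.

The commutator subgroup $[M,M]$ lies in $G_R$, and for each $u\in R$ it contains a
nonabelian free subgroup of $G_u$. So its centralizer contains $G_{R^\perp}$ and, by (G2),
lies in $\bigcap_{u\in R}(\Phi_u\times G_{\lk(u)})$ for some finite groups $\Phi_u<G_u$.
By (G1), $G_{R^\perp}$ has finite index in this intersection. The same argument applies to
$\phi(M)$. Therefore $\phi$ restricts to an isomorphism $J\to J^*$ between finite index
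subgroups of $G_W$ and $G^*_{W^*}$, where $W=R^\perp$ and $W^*=(R^*)^\perp$.

The vertex $v$ is isolated in $W$, so $G_W=G_v*G_{W\setminus\{v\}}$. The group $G^*_{W^*}$
is the free product of the groups $G_D^*$ over the components $D$ of $W^*$. Each $G_D^*$
is one-ended by Stallings' theorem. Indeed, in an action on a tree with finite edge
stabilizers each vertex group has a unique fixed point, and adjacent vertex groups have
the same one.

By the Kurosh theorem, a one-ended subgroup of a free product is conjugate into a factor.
So $\phi(J\cap G_v)$ lies in a $G^*_{W^*}$-conjugate $P^*$ of some $G_D^*$. In the same way
$\phi^{-1}(J^*\cap P^*)$ lies in a conjugate of $G_v$ or of $G_{W\setminus\{v\}}$. As it
contains $J\cap G_v$, it lies in $G_v$. Thus $\phi$ matches $G_v$ with $P^*$. Since $G_v$
contains no $\Z^2$, the component $D$ is a single vertex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(1) and of (b)$\Rightarrow$(a) in Theorem \ref{B}]
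Assume (b). By Lemma \ref{system} there is a transitive coloured $\G$-set with $d$
elements. By Theorem \ref{equiv} and Lemma \ref{stab} there is a transitive $\G^*$-set with
$d^*$ elements and isomorphic stabilizers. This proves (a). The system $\prod_v\Z_{n_v}$
gives Theorem \ref{A}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cl}]
The condition is sufficient by Theorem \ref{A}(1). Conversely, let $\phi$ be a
commensuration. By Proposition \ref{recog} it matches each conjugate of $G_v$ with a
conjugate of some $G_w^*$. The $G_w^*$ are pairwise incommensurable, so $w=\sigma v$
depends only on $v$. The same argument for $\phi^{-1}$ shows that the matching and $\sigma$
are bijections. By Lemma \ref{simplex}(2), $\sigma$ is an isomorphism of graphs. Once the
graphs are identified by $\sigma$, the commensuration has weight
$v\mapsto\rho(G_v,G^*_{\sigma v})$. This weight is balanced by Theorem \ref{nec}.
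\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(2) and of (a)$\Rightarrow$(b) in Theorem \ref{B}]
In every dimension at least $3$ there is a closed hyperbolic manifold whose fundamental
group maps onto $\Z$ \cite{Mi}. Choose one for each $v$, in distinct dimensions. Let $G_v$,
$G_v^*$ and $H_v$ be the preimages of $n_v^*\Z$, $n_v\Z$ and $n_vn_v^*\Z$. These families
have indices $(n,n^*)$. Groups at different vertices have different cohomological
dimensions, so they are incommensurable. As in the previous proof, every commensuration
from $\G$ to $\G^*$ has weight $n/n^*$. By Theorem \ref{nec}, if one exists then $n/n^*$ is
balanced and its ratio is $n(V)/n^*(V)$. This proves Theorem \ref{A}(2), and shows that (a)
implies the first two conditions in (b).

To obtain the $n$-system we apply (a) to a second pair of families. Choose a prime $p>d$
with $p\equiv1\pmod{n(V)}$. Put $H_v=\Z_p$, $G_v^*=\Z_p\times\Z_{n_v^*}$ and
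$G_v=\Z_p\rtimes\Z_{n_v}$, the action being faithful. By (G3), finite cyclic subgroups of
$\G^*$ inject into the abelian quotient $\prod_vG_v^*$. So an element of $\G^*$ which
normalizes a finite cyclic subgroup centralizes it. By (a), some subgroup $L<\G$ of index
$d$ has the same property.

Since $p>d$, each $H_v$ acts trivially on $X=\G/L$. So $\Pi_\Gamma\Z_{n_v}$ is transitive
on $X$. Suppose that $ab$ fixes $x\in X$, where $a\in\Z_{n_v}$ and $b\in G_{\lk(v)}$. The
stabilizer of $x$ is conjugate to $L$ and contains both $H_v$ and the element $ab$, which
normalizes $H_v$. Hence $ab$ centralizes $H_v$, and so $a=1$. Thus $\Z_{n_v}$ acts freely on
$G_{\lk(v)}\backslash X$, and this set has an equivariant map to $\Z_{n_v}$. These maps make
$X$ an $n$-system.
\end{proof}

\section{Applications, examples and remarks}

\subsection*{How small can the index be?}

Let $\ell(n)$ be the least common multiple of the numbers $n(K)$ over all cliques $K$.
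Recall that a graph is \emph{perfect} if in each full subgraph the chromatic number equals
the size of a largest clique.

\begin{proposition}\label{perfect}
The size of a finite $n$-system is a multiple of $\ell(n)$. An $n$-system of size $\ell(n)$
exists for every $n$ iff $\Gamma$ is perfect.
\end{proposition}

\begin{proof}
For a clique $K$ the map $(c_v)_{v\in K}$ is equivariant under $\prod_{v\in K}\Z_{n_v}$, so
this group acts freely. This gives the first statement.

Let $\Gamma$ be perfect. For a prime $p$, let $a_{v,p}$ and $a_p$ be the exponents of $p$ in
$n_v$ and $\ell(n)$. Replacing each $v$ by a clique of size $a_{v,p}$ gives a perfect graph
\cite{Lo} with clique number $a_p$. A colouring of it gives sets
$I_{v,p}\subset\{1,\dots,a_p\}$ of size $a_{v,p}$, which are disjoint for adjacent vertices
and together cover $\{1,\dots,a_p\}$. Put $X=\prod_p\Z_p^{a_p}$. The coordinates in the sets
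$I_{v,p}$, for all $p$, form a factor of $X$ with $n_v$ elements. Identify this factor with
$\Z_{n_v}$ as a set, let $\Z_{n_v}$ act on it by translations, and let $c_v$ be the
projection onto it. This is an $n$-system.

If $\Gamma$ is not perfect, then by \cite{CRST} it has a full subgraph $\Lambda$ which is a
cycle $v_1,\dots,v_{2k+1}$ with $k\ge2$, or the complement of one. Let $\omega$ be its clique
number. Put $n=2$ on $\Lambda$ and $n=1$ elsewhere, and suppose $X$ is a system with
$\ell(n)=2^\omega$ elements. If $K\cup\{v\}$ and $K\cup\{v'\}$ are distinct cliques of size
$\omega$ in $\Lambda$, then $\Z_2^K$ has two orbits on $X$. These are the fibres of both $c_v$
and $c_{v'}$. In the cycle this applies to $v_i,v_{i+2}$ with $K=\{v_{i+1}\}$. In its
complement it applies to $v_i,v_{i+1}$ with $K=\{v_{i+3},v_{i+5},\dots,v_{i+2k-1}\}$. In both
cases all $c_v$ with $v\in\Lambda$ have the same fibres. This is impossible for adjacent
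$v,w$, since the involution at $v$ preserves $c_w$ and changes $c_v$.
\end{proof}

For any graph with chromatic number $k$ and constant $n=m$, the same construction gives a
system $\Z_m^k$ with one coordinate for each colour. For example, the right-angled Artin
group $\Pi_\Gamma\Z$ and the Coxeter group $\Pi_\Gamma D_\infty$ share a subgroup of index
$2^k$, whereas \cite{JS} gives $2^{|V|}$.

\subsection*{Which graphs have nontrivial balanced weights?}

The weight $r=1$ is the only balanced one iff the incidence matrix between vertices and the
sets $N(C)$ has rank $|V|$. By Theorem \ref{A}, these are exactly the graphs for which the
condition $n=n^*$ of \cite{JS} cannot be relaxed. They include the graphs of
\cite[Theorem 1.6]{EH}, where the sets $V\setminus\st(v)$ are connected and distinct. Here
are three examples of the other kind. We write $M_g$ for the closed orientable surface group
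of genus $g$.

(1) Take a triangle $u_1,u_2,v$ and attach a leaf $a_i$ to each $u_i$. The balanced weights
are those with $r_{a_1}=r_{a_2}=1$ and $r_{u_1}=r_{u_2}=1/r_v$. So the triples
$(M_2,M_2,M_3)$ and $(M_3,M_3,M_2)$ at $(u_1,u_2,v)$ give commensurable graph products, for
any fixed groups at the leaves. If $G_{u_1}=G_{u_2}=\Z$, then replacing $G_v$ by an arbitrary
commensurable group does not change the commensurability class of $\G$.

(2) Take a clique whose vertices are all subsets $A\subset\{1,\dots,k\}$. Add pairwise
nonadjacent vertices $a_1,\dots,a_k$, and join $a_i$ to $A$ when $i\in A$. No two vertices
have the same star. The only components that occur are the sets $\{a_i\}$ and
$V\setminus\st(a_i)$. So the $2^k+k$ equations $n_v=n_v^*$ are replaced by $2k$ equations.

(3) Take a clique on four vertices $u_{ij}$ with $i,j\in\{0,1\}$, and two paths $p_0,p,p_1$
and $q_0,q,q_1$. Join $u_{ij}$ to $p_i$ and $q_j$. This graph has no transvection, that is,
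$\lk(v)\not\subset\st(w)$ for $v\ne w$. The members of $\C(u_{ij})$ are $\{p,p_{1-i}\}$ and
$\{q,q_{1-j}\}$. So the weight equal to $t$ at $u_{00},u_{11}$, to $1/t$ at $u_{01},u_{10}$
and to $1$ elsewhere is balanced. For $t\ne1$, the hyperbolic families of Section 5 give
strongly commensurable graph products along this one graph, although $G_{u_{00}}$ is strongly
commensurable with no $G_w^*$.

\subsection*{What the indices do not decide}

Theorems \ref{A} and \ref{B} settle what follows from the indices alone. Particular families
can be commensurable for other reasons, and the criterion of Theorem \ref{Cl} is false without
hypotheses on the vertex groups. This is already visible for free products of two groups,
where only $r=1$ is balanced. In both examples below, the stabilizers are computed by the
Kurosh theorem.

First we allow commensurable groups within a family. Let $M_2*M_4$ act on six points, with
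$M_2$ transitive and $M_4$ having three orbits of size $2$. Let $M_3*M_3$ act transitively on
six points, each factor having two orbits of size $3$. In both cases the stabilizer is
$M_7*M_7*M_7*M_7*F_3$.

Next we drop hyperbolicity. The groups $A=\Z[1/2]$ and $A^*=A\times\Z_2$ are not strongly
commensurable, since finite index subgroups of $A$ have odd index, while torsion-free ones in
$A^*$ have even index. Let $A*\Z$ and $A^**\Z$ act on four points, with $\Z$ transitive, $A$
having orbits of sizes $1$ and $3$, and $A^*$ having two orbits of size $2$. In both cases the
stabilizer is $A*A*F_3$.

We have not classified graph products of one-ended hyperbolic groups in which commensurability
classes of vertex groups repeat. Nor do we treat the graph products of pairs introduced in
\cite{JS}.

\end{document}
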